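\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bvp}{\boldsymbol{\varphi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
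\newcommand{\PP}{\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{A comparison argument for the separation property and asymptotic behavior of the bulk-surface coupled Cahn-Hilliard system with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Cahn-Hilliard system with singular potentials in which a bulk and a surface phase variable are linked by a Dirichlet or a Robin transmission condition. Lv and Wu proved that its weak solutions separate from the pure states, eventually in three dimensions and instantaneously in two, and that they converge to a single equilibrium. We give a short proof of these theorems that starts from the definition of a weak solution. Its core is a comparison with one linear elliptic problem, which bounds the maximum of the phase variable by the $L^2$ norm of the excess of the chemical potential over a given level. Both separation theorems follow by choosing the level. The argument needs no De Giorgi iteration, no $L^p$ estimates for the singular term and no analysis of the $\omega$-limit set. We also recover the double obstacle limit.
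\end{abstract}

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} describes how a binary mixture splits into two phases, which correspond to the values $\pm1$ of an order parameter. When the mixture interacts with the wall of its container, the wall carries an order parameter of its own. Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$, and let $K\in[0,+\infty)$. We consider
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\partial_t\varphi=\Delta\mu,\quad \mu=-\Delta\varphi+F'(\varphi),&\text{in }\Omega\times(0,+\infty),\\
\dn\mu=0,\quad K\dn\varphi=\psi-\varphi,&\text{on }\Gamma\times(0,+\infty),\\
\partial_t\psi=\Delta_\Gamma\theta,\quad\theta=\dn\varphi-\Delta_\Gamma\psi+G'(\psi),&\text{on }\Gamma\times(0,+\infty),\\
(\varphi,\psi)|_{t=0}=(\varphi_0,\psi_0).&
\end{array}\right.
\end{equation}
The model with $K=0$ is due to Liu and Wu \cite{LW}, and the Robin version $K>0$ to Knopf and Lam \cite{KL20}. The bulk and surface masses are conserved separately, and the free energy
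\[
E(\varphi,\psi)=\int_\Omega\Big(\frac12|\nabla\varphi|^2+F(\varphi)\Big)\dd x+\int_\Gamma\Big(\frac12|\nabla_\Gamma\psi|^2+G(\psi)+\frac{\chi(K)}2|\psi-\varphi|^2\Big)\dd S
\]
decreases in time. Here $\chi(0)=0$ and $\chi(K)=1/K$ for $K>0$. The derivatives $F'$, $G'$ blow up at $\pm1$, the main example being
\begin{equation}\label{log}
\frac\Theta2F_0(r)-\frac{\Theta_c}2r^2,\qquad F_0(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r).
\end{equation}
The central question is therefore whether solutions keep a positive distance from $\pm1$. Lv and Wu \cite{LvWu} proved that they do so for large times, and from any positive time on if $d=2$ and the singularity is strong enough. They deduced convergence to a single equilibrium.

We first recall how such results have been obtained. One route, due to Abels and Wilke \cite{AW} and adapted to dynamic boundary conditions in \cite{FW}, establishes a uniform $H^2$ bound, shows that the $\omega$-limit set consists of steady states, separates these by the maximum principle, and returns to the orbit by compactness. A second route, for $d=2$, estimates the singular term and its derivative in every $L^p$ \cite{MZ,GGG}. A third is the De Giorgi iteration of Gal and Poiatti \cite{GP}, carried over to bulk-surface systems in \cite{LvWu2}. All three appear in \cite{LvWu}. More recently, Grasselli and Poiatti \cite{GrP} removed the need for a regularity theory in the Neumann problem, even for variable mobility, by combining a study of the $\omega$-limit set with a De Giorgi iteration at the times when the dissipation is bounded. Bulk-surface systems with variable mobility or convection are treated in \cite{Stange,KPSY}.

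Our aim is to replace these three routes by one inequality. Write $\bvp=(\varphi,\psi)$ and $\bmu=(\mu,\theta)$. For almost every time and every $k\in(0,1)$, we show that
\begin{equation}\label{key0}
\|\bvp\|_{L^\infty}\le k+C\big\|(|\bmu|+c-B(k))^+\big\|_{L^2},
\end{equation}
where $B(k)$ is the size of the singular terms at $\pm k$, and $c$, $C$ do not depend on $k$. The proof is a few lines long (Lemma \ref{key}). It is used as follows.
\begin{itemize}
\item[(1)] \emph{Strict separation.} For large times, $\bmu$ is close in $L^2$ to a bounded pair of constants. The last term in \eqref{key0} then tends to zero for a fixed $k$, which is eventual separation. If $d=2$, Trudinger's inequality bounds that term by $Ce^{-\alpha B(k)^2}$, which gives instantaneous separation.
\item[(2)] \emph{Long-time behavior.} After separation, a linear estimate controls the $H^2$ distance to a steady state. The {\L}ojasiewicz-Simon method then gives convergence and its rate in one step, with no $H^3$ bound.
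\end{itemize}
The required bounds on $\bmu$ all come from one convexity inequality for $E$, applied to the weak solution itself. They also give the double obstacle limit of \cite{LvWu}. No approximating problem is used, and $K=0$ and $K>0$ are treated together.

Comparison with a linear problem is a classical device for elliptic equations with absorption. For a constant chemical potential, \eqref{key0} reduces to the separation of steady states in \cite{AW,FW}, and the idea of working with the elliptic equation at a fixed time is that of \cite{GP,GrP}. We have not seen \eqref{key0} itself in this context. The remaining ingredients are known methods, which we carry out in full. Section 3 follows the theory of gradient flows of semiconvex functionals \cite{Brezis}, with a variant of the mean value estimate of \cite{KNP}. Section 5 and the Appendix follow Simon \cite{Simon} (see also \cite{Chill}), and Section 6 is a compactness argument in the spirit of \cite{Abels,LvWu}.

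Section 2 fixes the setting and states the theorems. Section 3 contains the bounds on the chemical potential. Separation is proved in Section 4, convergence in Section 5 and the double obstacle limit in Section 6. The Appendix lists the standard results we quote and proves the gradient inequality.

\section{Main Results}

\subsection{Preliminaries}

We take $\Gamma$ connected, as is implicit in \cite{LvWu} through the Poincar\'e-Wirtinger inequality on $\Gamma$. Set $\cL^q=L^q(\Omega)\times L^q(\Gamma)$ and $\cH^j=H^j(\Omega)\times H^j(\Gamma)$. A pair $\by=(y,y_\Gamma)$ is regarded as one function on the disjoint union of $\Omega$ and $\Gamma$. Inequalities, absolute values and positive parts are taken pointwise, and a number $k$ stands for $(k,k)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\cL^2$, and $\|\cdot\|_\infty$ for the larger of the two $L^\infty$ norms. With $\langle\cdot\rangle_\Omega$, $\langle\cdot\rangle_\Gamma$ denoting mean values, put
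\[
\nabla\by=(\nabla y,\nabla_\Gamma y_\Gamma),\qquad\overline{\by}=(\langle y\rangle_\Omega,\langle y_\Gamma\rangle_\Gamma),\qquad\PP\by=\by-\overline{\by},
\]
so that $\|\PP\by\|\le C\|\nabla\by\|$. The subscript $(0)$ marks subspaces on which both means vanish.

For $\by\in(\cH^1)'$ with zero means, define $\cN\by\in\cH^1_{(0)}$ by $(\nabla\cN\by,\nabla\bz)=\langle\by,\bz\rangle$ for all $\bz\in\cH^1$. Then $\|\by\|_*=\|\nabla\cN\by\|$ is a Hilbert norm equivalent to the dual norm, and
\begin{equation}\label{dual}
|(\by,\bz)|\le\|\by\|_*\|\nabla\bz\|,\qquad\forall\,\by\in\cL^2_{(0)},\ \bz\in\cH^1.
\end{equation}

The coupling is encoded in the spaces
\[
\cH^1_K=\begin{cases}\cH^1,&K>0,\\ \{\by\in\cH^1:y|_\Gamma=y_\Gamma\},&K=0,\end{cases}
\qquad\cW^2_K=\{\by\in\cH^2:K\dn y=y_\Gamma-y\text{ on }\Gamma\},
\]
and in the form and operator
\[
\fa(\by,\bz)=(\nabla\by,\nabla\bz)+\chi(K)\int_\Gamma(y_\Gamma-y)(z_\Gamma-z)\dd S,\qquad A\by=(-\Delta y,\ \dn y-\Delta_\Gamma y_\Gamma).
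\]
Green's formula gives $(A\by,\bz)=\fa(\by,\bz)$ for $\by\in\cW^2_K$ and $\bz\in\cH^1_K$. If $h:\mathbb{R}\to\mathbb{R}$ is Lipschitz and nondecreasing, then $h(\by)\in\cH^1_K$ and every integrand in $\fa(\by,h(\by))$ is nonnegative. Hence
\begin{equation}\label{sign}
(A\by,h(\by))\ge0,\qquad\forall\,\by\in\cW^2_K.
\end{equation}

\subsection{The initial boundary value problem}

Write $F=\widehat\beta+\widehat\pi$ and $G=\widehat\beta_\Gamma+\widehat\pi_\Gamma$, and denote the derivatives of the four summands by $\beta,\pi,\beta_\Gamma,\pi_\Gamma$. The assumptions are those of \cite{LvWu}.
\begin{description}
\item[(A1)] $\widehat\beta,\widehat\beta_\Gamma\in C([-1,1])\cap C^2(-1,1)$. The functions $\beta,\beta_\Gamma$ vanish at $0$, tend to $\pm\infty$ at $\pm1$, and satisfy $\beta',\beta_\Gamma'\ge\varpi>0$.
\item[(A2)] $|\beta|\le\varrho|\beta_\Gamma|+c_0$ on $(-1,1)$ for some $\varrho,c_0>0$.
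\item[(A3)] $\pi$ and $\pi_\Gamma$ are Lipschitz on $\mathbb{R}$, with constant $\gamma$.
\item[(A4)] $\bvp_0=(\varphi_0,\psi_0)\in\cH^1_K$, $|\bvp_0|\le1$, and $\overline{\bvp_0}=(m_0,m_{\Gamma0})\in(-1,1)^2$.
\end{description}
We abbreviate $\bbe(\by)=(\beta(y),\beta_\Gamma(y_\Gamma))$, $\bpi(\by)=(\pi(y),\pi_\Gamma(y_\Gamma))$ and $\bff=\bbe+\bpi$.

\begin{definition}\label{weak}
A global weak solution of \eqref{model} is a pair $(\bvp,\bmu)$ such that, for every $T>0$,
\begin{gather*}
\bvp\in H^1(0,T;(\cH^1)')\cap L^\infty(0,T;\cH^1_K)\cap L^2(0,T;\cW^2_K),\\
\bmu\in L^2(0,T;\cH^1),\qquad|\bvp|<1\text{ a.e.},\qquad\bbe(\bvp)\in L^2(0,T;\cL^2),
\end{gather*}
$\bvp(0)=\bvp_0$, and for almost every $t>0$,
\begin{align}
&\langle\partial_t\bvp,\bz\rangle+(\nabla\bmu,\nabla\bz)=0,\qquad\forall\,\bz\in\cH^1,\label{eq1}\\
&\bmu=A\bvp+\bff(\bvp).\label{eq2}
\end{align}
\end{definition}

Under (A1)--(A4) there is exactly one such solution (see \cite{CFW,CKSS} and \cite[Proposition 2.1]{LvWu}). The proofs below apply to any pair satisfying Definition \ref{weak} and use nothing about its construction.

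\subsection{Statement of main results}

In the first three theorems, (A1)--(A4) hold, $K\in[0,+\infty)$, and $(\bvp,\bmu)$ is the global weak solution. The four statements correspond to \cite[Theorems 2.1--2.4]{LvWu}.

\begin{theorem}[Eventual separation]\label{eventual}
Let $d\in\{2,3\}$. There are $\delta_1\in(0,1)$ and $T_{\mathrm{SP}}\ge1$ such that $\|\bvp(t)\|_\infty\le1-\delta_1$ for all $t\ge T_{\mathrm{SP}}$. The number $\delta_1$ depends on the initial datum only through its means.
\end{theorem}

In two dimensions, we use either of the following growth conditions.
\begin{description}
\item[(A5a)] $\beta'\le C_\sharp e^{C_\sharp|\beta|^{\gamma_\sharp}}$ on $(-1,1)$ for some $C_\sharp>0$ and $\gamma_\sharp\in[1,2)$.
\item[(A5b)] $1/|\beta(\pm(1-2\delta))|=O(|\ln\delta|^{-\kappa})$ as $\delta\to0^+$, for some $\kappa>1/2$.
\end{description}

\begin{theorem}[Instantaneous separation in 2D]\label{instant}
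Let $d=2$ and assume {\rm(A5a)} or {\rm(A5b)}. For each $\tau>0$ there is $\delta_2\in(0,1)$ such that $\|\bvp(t)\|_\infty\le1-\delta_2$ for all $t\ge\tau$. It depends only on $\tau$, $m_0$, $m_{\Gamma0}$, $E(\bvp_0)$, $\Omega$, $K$ and the potentials.
\end{theorem}

\begin{theorem}[Convergence to equilibrium]\label{equil}
Let $d\in\{2,3\}$, and let $F$, $G$ be real analytic on $(-1,1)$. Then $\bvp(t)$ converges in $\cH^2$, as $t\to+\infty$, to some $\bvp_\infty=(\varphi_\infty,\psi_\infty)\in\cW^2_K$ with $\overline{\bvp_\infty}=\overline{\bvp_0}$ and
\begin{equation}\label{steady}
A\bvp_\infty+\bff(\bvp_\infty)=(\mu_\infty,\theta_\infty),
\end{equation}
where
\[
\mu_\infty=\langle F'(\varphi_\infty)\rangle_\Omega-\frac1{|\Omega|}\int_\Gamma\dn\varphi_\infty\dd S,\qquad\theta_\infty=\langle G'(\psi_\infty)+\dn\varphi_\infty\rangle_\Gamma.
\]
Moreover, there are $\varsigma\in(0,1/2)$, determined by $\bvp_\infty$ and the system, and $C>0$ such that
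\begin{equation}\label{rate}
\|\bvp(t)-\bvp_\infty\|_{\cH^1}\le C(1+t)^{-\frac{\varsigma}{1-2\varsigma}},\qquad\forall\,t\ge0.
\end{equation}
For large $t$, the same bound holds in $\cH^2$.
\end{theorem}

\begin{remark}
The constant in \eqref{rate} depends on the system, on $\bvp_\infty$, on $E(\bvp_0)$, and on a time $t_*$ after which the orbit stays near $\bvp_\infty$. The statement in \cite{LvWu} does not list $t_*$, but the standard argument invoked there has the same dependence, and we read it in that sense. We claim no bound on $t_*$ in terms of the energy. Indeed, the time translates of an orbit joining two distinct equilibria have bounded energy and a common limit, yet approach it arbitrarily late.
\end{remark}

A weak solution of the \emph{double obstacle problem} on $[0,T]$ is defined as in Definition \ref{weak}, with $\bpi(\bvp)=-\Theta_c\bvp$, with $|\bvp|\le1$, and with $\bbe(\bvp)$ replaced by a function $\bxi\in L^2(0,T;\cL^2)$ such that $\bxi\in\partial I_{[-1,1]}(\bvp)$ almost everywhere. Here $I_{[-1,1]}$ is the indicator function of convex analysis.

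\begin{theorem}[Double obstacle limit]\label{obstacle}
Let $d\in\{2,3\}$, $K\in[0,+\infty)$, $T>0$, and let $\Theta_n\in(0,1]$ tend to zero. Suppose that $\bvp_{0,n}\to\bvp_0$ in $\cH^1_K$, with $|\bvp_{0,n}|\le1$ and $\sup_n\|\overline{\bvp_{0,n}}\|_\infty<1$. Let $(\bvp_n,\bmu_n)$ be the weak solution with datum $\bvp_{0,n}$ and with $F=G$ given by \eqref{log} for $\Theta=\Theta_n$. Put $\bxi_n=\frac{\Theta_n}2F_0'(\bvp_n)$. Then
\begin{align*}
&\bvp_n\to\bvp&&\text{weakly in }H^1(0,T;(\cH^1)')\cap L^2(0,T;\cH^2),\\
&&&\text{weakly star in }L^\infty(0,T;\cH^1)\text{ and strongly in }C([0,T];\cL^2),\\
&(\bmu_n,\bxi_n)\to(\bmu,\bxi)&&\text{weakly in }L^2(0,T;\cH^1)\times L^2(0,T;\cL^2),
\end{align*}
where $(\bvp,\bmu,\bxi)$ is the unique weak solution of the double obstacle problem with datum $\bvp_0$.
\end{theorem}

\section{Basic Properties of Global Weak Solutions}

Let $\cT\subset(0,+\infty)$ be the set of full measure on which $\bvp$ is differentiable in $(\cH^1)'$ and the spatial regularity and equations of Definition \ref{weak} hold. Since $\bvp\in C([0,+\infty);\cL^2)$, bounds on the $\cL^\infty$, $\cH^1$ or $\cH^2$ norm extend from $\cT$ to all times by lower semicontinuity. It therefore suffices to prove them on $\cT$.

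Fix $\epsilon>0$ with $|m_0|,|m_{\Gamma0}|\le1-2\epsilon$. In this section, $C$ depends only on $\Omega$, $K$, $\epsilon$, $\gamma$ and $\max_{[-1,1]}(|F|+|G|)$.

\subsection{Mass conservation and energy equality}

Constant test functions in \eqref{eq1} give $\overline{\bvp(t)}=\overline{\bvp_0}$. The same equation gives $\cN\partial_t\bvp=-\PP\bmu$, so that
\[
D(t):=\|\nabla\bmu(t)\|=\|\partial_t\bvp(t)\|_*,\qquad t\in\cT.
\]
Let $t\in\cT$, let $\bv\in\cH^1_K$ satisfy $|\bv|\le1$, and put $\by=\bv-\bvp(t)$. Test \eqref{eq2} with $\by$. As $F+\frac\gamma2r^2$ and $G+\frac\gamma2r^2$ are convex and $\fa(\by,\by)\ge\|\nabla\by\|^2$, we obtain
\begin{equation}\label{conv1}
(\bmu(t),\by)\le E(\bv)-E(\bvp(t))-\frac12\|\nabla\by\|^2+\frac\gamma2\|\by\|^2.
\end{equation}
If $\overline{\bv}=\overline{\bvp_0}$, then \eqref{dual} and Young's inequality yield, with $\lambda=\gamma^2/4$,
\begin{equation}\label{conv2}
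(\bmu(t),\bv-\bvp(t))\le E(\bv)-E(\bvp(t))+\frac\lambda2\|\bv-\bvp(t)\|_*^2.
\end{equation}

\begin{lemma}\label{energy}
We have
\begin{equation}\label{mono}
D(t)\le e^{\lambda(t-s)}D(s),\qquad s,t\in\cT,\ s<t.
\end{equation}
On $\cT$, the energy $E(\bvp(t))$ agrees with a locally Lipschitz function $\cE$ on $(0,+\infty)$ satisfying $\cE'=-D^2$ a.e. and $\cE\le E(\bvp_0)$.
\end{lemma}

\begin{proof}
Fix $h>0$ and let $\by(t)=\bvp(t+h)-\bvp(t)$. Use \eqref{eq1}, and add \eqref{conv2} at time $t$ with $\bv=\bvp(t+h)$ to \eqref{conv2} at time $t+h$ with $\bv=\bvp(t)$. This gives
\[
\frac12\ddt\|\by\|_*^2=\langle\partial_t\by,\cN\by\rangle=-(\bmu(t+h)-\bmu(t),\by)\le\lambda\|\by\|_*^2\quad\text{a.e.}
\]
Thus $\|\by(t)\|_*\le e^{\lambda(t-s)}\|\by(s)\|_*$. Dividing by $h$ and letting $h\to0$ proves \eqref{mono}.

In particular, on $(0,+\infty)$ the function $D$ is locally bounded and $\bvp$ is locally Lipschitz for $\|\cdot\|_*$. For $s,t\in\cT$ in a compact interval, \eqref{conv2} gives
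\[
E(\bvp(s))-E(\bvp(t))\ge(\bmu(t),\bvp(s)-\bvp(t))-O(|s-t|^2).
\]
The right-hand side is $O(|s-t|)$ by \eqref{dual}. Exchanging $s$ and $t$, we see that $E(\bvp(\cdot))|_\cT$ has a locally Lipschitz extension $\cE$. At a point $t\in\cT$ where $\cE$ is differentiable, divide by $s-t$ and let $s\to t$ from both sides. We find $\cE'(t)=\langle\partial_t\bvp(t),\bmu(t)\rangle=-D(t)^2$.

Finally, \eqref{eq1} and \eqref{conv2} with $\bv=\bvp_0$ give
\[
\frac12\ddt\|\bvp-\bvp_0\|_*^2=(\bmu,\bvp_0-\bvp)\le E(\bvp_0)-\cE+\frac\lambda2\|\bvp-\bvp_0\|_*^2.
\]
Integrating over $(0,t)$ and using that $\cE$ is nonincreasing, we get $0\le t(E(\bvp_0)-\cE(t))+o(t)$ as $t\to0$. Hence $\cE\le\cE(0^+)\le E(\bvp_0)$.
\end{proof}

Since $F$ and $G$ are bounded on $[-1,1]$, it follows that
\begin{equation}\label{bounds}
\sup_{t\ge0}\|\bvp(t)\|_{\cH^1}^2+\int_0^{+\infty}D^2\dd t\le C\big(1+|E(\bvp_0)|\big).
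\end{equation}
By \eqref{mono}, $D(t)^2\le\tau^{-1}e^{2\lambda\tau}\int_{t-\tau}^tD^2\dd s$ for $t\in\cT$, $t\ge\tau>0$. Therefore
\begin{equation}\label{decay}
\sup_{t\in\cT,\,t\ge\tau}D(t)^2\le C\tau^{-1}e^{2\lambda\tau}\big(1+|E(\bvp_0)|\big),\qquad\lim_{\cT\ni t\to+\infty}D(t)=0.
\end{equation}

\subsection{The mean values of the chemical potentials}

\begin{lemma}\label{mean}
For $t\in\cT$ we have $\|\overline{\bmu(t)}\|_\infty+\|\bmu(t)\|_{\cH^1}\le C(1+D(t))$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1+\epsilon/2$ and $\langle\eta\rangle_\Omega=1$. Put
\[
a=m_0+\epsilon\operatorname{sgn}\langle\mu(t)\rangle_\Omega,\qquad b=m_{\Gamma0}+\epsilon\operatorname{sgn}\langle\theta(t)\rangle_\Gamma,\qquad\bv=(b+(a-b)\eta,\ b).
\]
Then $\bv\in\cH^1_K$, $\overline{\bv}=(a,b)$, $|\bv|\le1$ and $E(\bv)\le C$. Since $E\ge-C$ and $|\bv-\bvp|\le2$, inequality \eqref{conv1} gives
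\[
\epsilon\Big|\int_\Omega\mu\dd x\Big|+\epsilon\Big|\int_\Gamma\theta\dd S\Big|=(\bmu,\bv-\bvp)-(\PP\bmu,\bv-\bvp)\le C+CD.
\]
The Poincar\'e-Wirtinger inequality completes the proof.
\end{proof}

\section{Separation from Pure States}

For $k\in(0,1)$, let
\[
B(k)=\min\{\beta(k),\beta_\Gamma(k),-\beta(-k),-\beta_\Gamma(-k)\},\qquad c_\pi=1+\max_{[-1,1]}(|\pi|+|\pi_\Gamma|).
\]
By (A1), $B(k)\to+\infty$ as $k\to1$. Both separation theorems rest on the next lemma.

\begin{lemma}\label{key}
There is $C_0>0$, depending only on $\Omega$ and $K$, such that for all $t\in\cT$ and $k\in(0,1)$,
\begin{equation}\label{keyineq}
\|\bvp(t)\|_\infty\le k+C_0\big\|(|\bmu(t)|+c_\pi-B(k))^+\big\|.
\end{equation}
\end{lemma}

\begin{proof}
We use the weak maximum principle: \emph{if $\bz\in\cW^2_K$ and $(I+A)\bz\le0$ a.e. on $\{\bz>0\}$, then $\bz\le0$.} It holds because $\|\bz^+\|^2\le((I+A)\bz,\bz^+)\le0$ by \eqref{sign}.

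Let $\bg=(|\bmu|+c_\pi-B(k))^+$, and let $\bw\in\cW^2_K$ solve $(I+A)\bw=\bg$. The maximum principle applied to $-\bw$ gives $\bw\ge0$. Linear elliptic regularity (Lemma \ref{linear}) and the embedding $\cH^2\hookrightarrow\cL^\infty$ give $\|\bw\|_\infty\le C_0\|\bg\|$. By \eqref{eq2}, the function $\bz=\bvp-k-\bw\in\cW^2_K$ satisfies
\[
(I+A)\bz=\bmu-\bpi(\bvp)+\bvp-k-\bg-\bbe(\bvp)\le B(k)-\bbe(\bvp).
\]
Where $\bz>0$ we have $\bvp>k$, so the right-hand side is nonpositive. Hence $\bvp\le k+\bw$. Likewise, $\bz=-\bvp-k-\bw$ satisfies $(I+A)\bz\le B(k)+\bbe(\bvp)$, which is nonpositive where $\bz>0$. Hence $-\bvp\le k+\bw$.
\end{proof}

\subsection{Instantaneous separation in two dimensions}

\begin{proof}[\textbf{Proof of Theorem \ref{instant}}]
First, (A5a) implies (A5b) with $\kappa=1/\gamma_\sharp$. Indeed, for $r\in(0,1)$,
\[
C_\sharp(1-r)\ge\int_r^1\beta'(s)e^{-C_\sharp\beta(s)^{\gamma_\sharp}}\dd s=\int_{\beta(r)}^{+\infty}e^{-C_\sharp y^{\gamma_\sharp}}\dd y\ge e^{-C_\sharp(\beta(r)+1)^{\gamma_\sharp}},
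\]
and the same computation applies near $-1$. In either case, (A2) then gives
\begin{equation}\label{growth}
B(1-2\delta)^2/|\ln\delta|\to+\infty\quad\text{as }\delta\to0^+.
\end{equation}

By \eqref{decay} and Lemma \ref{mean}, $\by=|\bmu(t)|+c_\pi$ is bounded in $\cH^1$ for $t\in\cT$, $t\ge\tau$. Trudinger's inequality yields $\|e^{3\alpha\by^2}\|\le C$, with $\alpha>0$ and $C$ depending only on the quantities listed in the theorem. For $M\ge0$ we have, pointwise,
\[
(\by-M)^+\le\alpha^{-1/2}e^{\alpha\by^2}e^{2\alpha(\by^2-M^2)},
\]
since $\by\le\alpha^{-1/2}e^{\alpha\by^2}$ and the last factor is at least one where $\by\ge M$. Thus \eqref{keyineq} with $k=1-2\delta$ becomes
\[
\|\bvp(t)\|_\infty\le1-2\delta+Ce^{-2\alpha B(1-2\delta)^2}.
\]
By \eqref{growth}, the last term is at most $\delta$ for some small $\delta=\delta_2$.
\end{proof}

\subsection{Eventual separation property}

\begin{proof}[\textbf{Proof of Theorem \ref{eventual}}]
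By \eqref{decay} and Lemma \ref{mean}, $|\overline{\bmu(t)}|\le C$ for all large $t\in\cT$. Fix $k\in(0,1)$ with $B(k)\ge C+c_\pi$. For such $t$ we have $(|\bmu|+c_\pi-B(k))^+\le|\PP\bmu|$, and \eqref{keyineq} gives
\[
\|\bvp(t)\|_\infty\le k+C_0\|\PP\bmu(t)\|\le k+CD(t).
\]
Since $D(t)\to0$, the theorem holds with $\delta_1=(1-k)/2$.
\end{proof}

\section{Convergence to Equilibrium}

Put $\mathcal{M}(\bv)=\PP(A\bv+\bff(\bv))$, so that $\|\mathcal{M}(\bvp(t))\|=\|\PP\bmu(t)\|\le CD(t)$ on $\cT$. The following {\L}ojasiewicz-Simon inequality is proved in the Appendix.

\begin{lemma}\label{LS}
Let $F$, $G$ be real analytic on $(-1,1)$, and let $\bvp_\infty\in\cW^2_K$ satisfy $\|\bvp_\infty\|_\infty<1$ and $\mathcal{M}(\bvp_\infty)=0$. There are $\varsigma\in(0,1/2)$ and $C,\sigma>0$ such that
\[
|E(\bvp_\infty+\bz)-E(\bvp_\infty)|^{1-\varsigma}\le C\|\mathcal{M}(\bvp_\infty+\bz)\|
\]
for all $\bz\in\cW^2_{K,(0)}$ with $\|\bz\|_{\cH^2}\le\sigma$.
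\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{equil}}]
For $t\in\cT$, $t\ge T_{\mathrm{SP}}$, the values of $\bvp$ lie in $[-1+\delta_1,1-\delta_1]$, where $\bff$ is bounded and Lipschitz. Hence $A\bvp=\bmu-\bff(\bvp)$ is bounded in $\cL^2$, and $\bvp$ is bounded in $\cW^2_K$. Choose $t_n\in\cT$, $t_n\to+\infty$, such that $\bvp(t_n)\to\bvp_\infty$ weakly in $\cW^2_K$, hence strongly in $\cH^1$ and in $\cL^\infty$. Then
\[
\|\bvp_\infty\|_\infty\le1-\delta_1,\qquad\overline{\bvp_\infty}=\overline{\bvp_0},\qquad H(t):=\cE(t)-E(\bvp_\infty)\downarrow0.
\]
Since $D(t_n)\to0$, also $\mathcal{M}(\bvp_\infty)=0$. This is \eqref{steady}, and taking means identifies $\mu_\infty$ and $\theta_\infty$.

Let $\by=\bvp-\bvp_\infty$, so that $\PP A\by=\PP\bmu-\PP(\bff(\bvp)-\bff(\bvp_\infty))$. Lemma \ref{linear} gives $\|\by\|_{\cH^2}\le C(D+\|\by\|)$, while $\|\by\|^2\le\|\by\|_*\|\by\|_{\cH^2}$ by \eqref{dual}. Consequently,
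\begin{equation}\label{H2}
\|\by(t)\|_{\cH^2}\le C\big(D(t)+\|\by(t)\|_*\big),\qquad t\in\cT,\ t\ge T_{\mathrm{SP}}.
\end{equation}

If $H$ vanishes at some time, then $D=0$ and $\bvp=\bvp_\infty$ afterwards, and the claims follow from \eqref{bounds}. Suppose $H>0$. By \eqref{H2}, \eqref{decay} and Lemma \ref{LS}, there are $\rho>0$ and $T_1\ge T_{\mathrm{SP}}$ such that, at almost every $t\ge T_1$ with $\|\by(t)\|_*\le\rho$,
\begin{equation}\label{loj}
H^{1-\varsigma}\le CD,\qquad\text{and hence}\qquad D\le CH^{\varsigma-1}D^2=-C_1(H^\varsigma)'.
\end{equation}
Pick $t_*=t_n\ge T_1$ with $\|\by(t_*)\|_*+C_1H(t_*)^\varsigma<\rho$. As long as $\|\by\|_*\le\rho$ on $[t_*,t]$, we have
\[
\|\by(t)\|_*\le\|\by(t_*)\|_*+\int_{t_*}^tD\dd s\le\|\by(t_*)\|_*+C_1H(t_*)^\varsigma<\rho.
\]
By continuity, $\|\by\|_*$ never reaches $\rho$, so \eqref{loj} holds almost everywhere on $(t_*,+\infty)$.

It follows that $H'=-D^2\le-cH^{2-2\varsigma}$ with $c>0$, and so $H(t)\le C(t-t_*)^{-1/(1-2\varsigma)}$. For $t\in\cT$ with $t>t_*+1$, we use $\by(t_n)\to0$, \eqref{mono} and \eqref{loj} to obtain
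\[
\|\by(t)\|_*+D(t)\le\int_t^{+\infty}D\dd s+e^\lambda\int_{t-1}^tD\dd s\le CH(t-1)^\varsigma\le C(t-t_*-1)^{-\frac{\varsigma}{1-2\varsigma}}.
\]
By \eqref{H2}, this is the asserted convergence and rate in $\cH^2$. On $[0,t_*+2]$, estimate \eqref{rate} follows from \eqref{bounds}.
\end{proof}

\section{Double Obstacle Limit}

\begin{proof}[\textbf{Proof of Theorem \ref{obstacle}}]
The initial energies are bounded, and the constants of Section 3 can be chosen independently of $n$. By \eqref{bounds} and Lemma \ref{mean}, $\bvp_n$ is bounded in $L^\infty(0,T;\cH^1)\cap H^1(0,T;(\cH^1)')$ and $\bmu_n$ is bounded in $L^2(0,T;\cH^1)$. Apply \eqref{sign} with $h=\max\{-j,\min\{F_0',j\}\}$, extended by constants, and let $j\to+\infty$. Dominated convergence gives $(A\bvp_n,\bxi_n)\ge0$ for almost every $t$, so that
\[
\|A\bvp_n\|^2+\|\bxi_n\|^2\le\|A\bvp_n+\bxi_n\|^2=\|\bmu_n+\Theta_c\bvp_n\|^2.
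\]
Thus $\bvp_n$ is bounded in $L^2(0,T;\cW^2_K)$ and $\bxi_n$ in $L^2(0,T;\cL^2)$. By weak compactness and the Aubin-Lions-Simon lemma, every subsequence has a further subsequence converging in the stated senses. The equations are linear in $(\bvp_n,\bmu_n,\bxi_n)$, so they pass to the limit, as do the initial condition and the bound $|\bvp_n|\le1$.

Let $\bv=\operatorname{sgn}\bxi$. By convexity, $\bxi_n(\bv-\bvp_n)\le\frac{\Theta_n}2(F_0(\bv)-F_0(\bvp_n))\le C\Theta_n$ pointwise. Integrating and passing to the limit, we get $\int_0^T(\bxi,\bv-\bvp)\dd t\le0$. As $|\bvp|\le1$, this forces $\bxi\bvp=|\bxi|$ almost everywhere, that is, $\bxi\in\partial I_{[-1,1]}(\bvp)$.

It remains to prove uniqueness, which implies convergence of the whole sequence. For the difference $\by$ of two limit phase variables, monotonicity of $\partial I_{[-1,1]}$ and \eqref{dual} give
\[
\frac12\ddt\|\by\|_*^2\le-\|\nabla\by\|^2+\Theta_c\|\by\|^2\le C\|\by\|_*^2,
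\]
so $\by=0$. By the equations, the two functions $\bxi$ and the two functions $\bmu$ then differ, for almost every $t$, by the same pair of constants. Both functions $\bxi$ vanish on $\{|\bvp(t)|<1\}$. This set has positive measure both in $\Omega$ and in $\Gamma$: an $H^1$ function with values in $\{\pm1\}$ on a connected set is constant, whereas the means lie in $(-1,1)$. Hence the constants are zero.
\end{proof}

\appendix
\section{Appendix}

\subsection{Useful tools}

Besides elementary functional analysis and Sobolev embeddings, we quote the following results.
\begin{itemize}
\item[(a)] \emph{Linear elliptic regularity} \cite[Theorem 3.3]{KL}. Let $\bz\in\cH^1_K$ and $\bg\in\cL^2$ satisfy $\fa(\bz,\bv)=(\bg,\bv)$ for all $\bv\in\cH^1_K$. Then $\bz\in\cW^2_K$, $A\bz=\bg$ and $\|\bz\|_{\cH^2}\le C(\|\bg\|+\|\bz\|)$.
\item[(b)] \emph{Trudinger's inequality} \cite{Tru}. If $d=2$, then for each $R>0$ there are $\alpha,C>0$ such that $\int_\Omega e^{\alpha y^2}\dd x\le C$ whenever $\|y\|_{H^1(\Omega)}\le R$. The same holds on the curve $\Gamma$, since $H^1(\Gamma)\hookrightarrow L^\infty(\Gamma)$.
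\item[(c)] \emph{{\L}ojasiewicz's inequality} \cite{Loj}. If $g$ is real analytic near $0\in\mathbb{R}^n$, then $|g(\zeta)-g(0)|^{1-\varsigma}\le C|\nabla g(\zeta)|$ near $0$ for some $\varsigma\in(0,1/2)$ and $C>0$.
\item[(d)] \emph{Analytic inverse function theorem} \cite[\S15]{Dei}. An analytic map between Banach spaces whose derivative at a point is an isomorphism has an analytic local inverse there.
\item[(e)] \emph{Aubin-Lions-Simon lemma} \cite{JSimon}. The space $L^\infty(0,T;\cH^1)\cap H^1(0,T;(\cH^1)')$ embeds compactly into $C([0,T];\cL^2)$.
\end{itemize}

\begin{lemma}\label{linear}
The maps $I+A:\cW^2_K\to\cL^2$ and $\PP A:\cW^2_{K,(0)}\to\cL^2_{(0)}$ are isomorphisms.
\end{lemma}

\begin{proof}
The first claim follows from the Lax-Milgram theorem and (a). For the second, $\fa$ is coercive on $\cH^1_{K,(0)}$, which gives injectivity. Given $\bg\in\cL^2_{(0)}$, it also gives $\bz\in\cH^1_{K,(0)}$ such that the functional $\fa(\bz,\cdot)-(\bg,\cdot)$ vanishes on $\cH^1_{K,(0)}$. On $\cH^1_K$, this functional is then a linear combination of the two means, so it equals $(\boldsymbol{c},\cdot)$ for a pair of constants $\boldsymbol{c}$. By (a), $\bz\in\cW^2_K$ and $A\bz=\bg+\boldsymbol{c}$. Thus $\PP A$ is a bounded bijection.
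\end{proof}

\subsection{Proof of the {\L}ojasiewicz-Simon inequality}

\begin{proof}[\textbf{Proof of Lemma \ref{LS}}]
We use the finite-dimensional reduction of \cite{Simon}. Let $Z=\cW^2_{K,(0)}$ and $Y=\cL^2_{(0)}$, and put
\[
J(\bz)=E(\bvp_\infty+\bz)-E(\bvp_\infty),\qquad M(\bz)=\mathcal{M}(\bvp_\infty+\bz).
\]
The potentials extend holomorphically to a neighborhood of $[-\|\bvp_\infty\|_\infty,\|\bvp_\infty\|_\infty]$, and $Z\hookrightarrow\cL^\infty$. By Cauchy's estimates, $J:Z\to\mathbb{R}$ and $M:Z\to Y$ are analytic near $0$. Moreover, $J'(\bz)\by=(M(\bz),\by)$ and $M(0)=0$.

The operator $L=M'(0)=\PP A+\PP\bff'(\bvp_\infty)$ is symmetric for $(\cdot,\cdot)$. By Lemma \ref{linear}, it is a compact perturbation of an isomorphism, so $N=\ker L$ has finite dimension. Let $\Pi$ be the orthogonal projection of $Y$ onto $N$. If $L\bz+\Pi\bz=0$, then both terms vanish because $L\bz\perp N$, and therefore $\bz=\Pi\bz=0$. By the Fredholm alternative, $L+\Pi$ is an isomorphism. By (d), $M+\Pi$ has an analytic inverse $\Psi$ near $0$. Both $M$ and $\Psi$ are Lipschitz near $0$, and $g=(J\circ\Psi)|_N$ is analytic with $g(0)=0$.

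For small $\bz\in Z$, put $\zeta=\Pi\bz$ and $r=\|M(\bz)\|$. Since $\bz=\Psi(\zeta+M(\bz))$, we have $\|\bz-\Psi(\zeta)\|_{\cH^2}\le Cr$. Hence $\|M\|\le Cr$ on the segment joining $\bz$ to $\Psi(\zeta)$, and so
\[
|J(\bz)-g(\zeta)|\le Cr^2,\qquad|\nabla g(\zeta)|\le C\|M(\Psi(\zeta))\|\le Cr.
\]
By (c), which is trivial if $N=\{0\}$, we conclude that $|J(\bz)|\le Cr^2+Cr^{1/(1-\varsigma)}\le Cr^{1/(1-\varsigma)}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Abels} H. Abels, Double obstacle limit for a Navier-Stokes/Cahn-Hilliard system, in: Parabolic Problems, Progr. Nonlinear Differential Equations Appl. 80, Birkh\"auser, Basel, 2011, 1--20.

\bibitem{AW} H. Abels, M. Wilke, Convergence to equilibrium for the Cahn-Hilliard equation with a logarithmic free energy, Nonlinear Anal. 67 (2007), 3176--3193.

\bibitem{Brezis} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, Amsterdam, 1973.

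\bibitem{CH} J. W. Cahn, J. E. Hilliard, Free energy of a nonuniform system I. Interfacial free energy, J. Chem. Phys. 28 (1958), 258--267.

\bibitem{Chill} R. Chill, On the {\L}ojasiewicz-Simon gradient inequality, J. Funct. Anal. 201 (2003), 572--601.

\bibitem{CFW} P. Colli, T. Fukao, H. Wu, On a transmission problem for equation and dynamic boundary condition of Cahn-Hilliard type with nonsmooth potentials, Math. Nachr. 293 (2020), 2051--2081.

\bibitem{CKSS} P. Colli, P. Knopf, G. Schimperna, A. Signori, Two-phase flows through porous media described by a Cahn-Hilliard-Brinkman model with dynamic boundary conditions, J. Evol. Equ. 24 (2024).

\bibitem{Dei} K. Deimling, Nonlinear Functional Analysis, Springer, Berlin, 1985.

\bibitem{FW} T. Fukao, H. Wu, Separation property and convergence to equilibrium for the equation and dynamic boundary condition of Cahn-Hilliard type with singular potential, Asymptot. Anal. 124 (2021), 303--341.

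\bibitem{GGG} C. G. Gal, A. Giorgini, M. Grasselli, The separation property for 2D Cahn-Hilliard equations: local, nonlocal and fractional energy cases, Discrete Contin. Dyn. Syst. 43 (2023), 2270--2304.

\bibitem{GP} C. G. Gal, A. Poiatti, Unified framework for the separation property in binary phase-segregation processes with singular entropy densities, European J. Appl. Math. 36 (2025), 40--67.

\bibitem{GrP} M. Grasselli, A. Poiatti, Convergence to equilibrium of weak solutions to the Cahn-Hilliard equation with non-degenerate mobility and singular potential, arXiv:2510.17296.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka, I. Paw{\l}ow, Subdifferential operator approach to the Cahn-Hilliard equation with constraint, J. Differential Equations 117 (1995), 320--356.

\bibitem{KL20} P. Knopf, K. F. Lam, Convergence of a Robin boundary approximation for a Cahn-Hilliard system with dynamic boundary conditions, Nonlinearity 33 (2020), 4191--4235.

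\bibitem{KL} P. Knopf, C. Liu, On second-order and fourth-order elliptic systems consisting of bulk and surface PDEs: well-posedness, regularity theory and eigenvalue problems, Interfaces Free Bound. 23 (2021), 507--533.

\bibitem{KPSY} P. Knopf, A. Poiatti, J. Stange, S. Yayla, Long-time dynamics of a bulk-surface convective Cahn-Hilliard system: pullback attractors and convergence to equilibrium, arXiv:2603.10923.

\bibitem{LW} C. Liu, H. Wu, An energetic variational approach for the Cahn-Hilliard equation with dynamic boundary condition: model derivation and mathematical analysis, Arch. Ration. Mech. Anal. 233 (2019), 167--247.

\bibitem{Loj} S. {\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in: Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{LvWu2} M. Lv, H. Wu, On the Cahn-Hilliard equation with kinetic rate dependent dynamic boundary condition and non-smooth potential: separation property and long-time behavior, arXiv:2405.20807.

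\bibitem{LvWu} M. Lv, H. Wu, Separation property and asymptotic behavior for a transmission problem of the bulk-surface coupled Cahn-Hilliard system with singular potentials and its Robin approximation, arXiv:2407.01986.

\bibitem{MZ} A. Miranville, S. Zelik, Robust exponential attractors for Cahn-Hilliard type equations with singular potentials, Math. Methods Appl. Sci. 27 (2004), 545--582.

\bibitem{JSimon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{Stange} J. Stange, Well-posedness and long-time behavior of a bulk-surface Cahn-Hilliard model with non-degenerate mobility, arXiv:2507.16508.

\bibitem{Tru} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967), 473--483.

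\end{thebibliography}

\end{document}
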